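# A short proof of the Cremaschi–Giovannini–Schlenker bound on the renormalized volume of Schottky fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cremaschi, Giovannini and Schlenker bounded the renormalized volume of a suitable Schottky filling of a Riemann surface in terms of its genus and its short geodesics. We give a short proof that takes place in a single hyperbolic manifold, with no deformation argument. It improves all three coefficients of their bound.

## 1. Introduction

Let $X$ be a closed Riemann surface of genus $g\ge2$, with its hyperbolic metric. Call a primitive closed geodesic *short* if its length is at most $1$. The short geodesics $\gamma_1,\dots,\gamma_k$ are simple and pairwise disjoint, and $0\le k\le 3g-3$. We write $\ell_i$ for the length of $\gamma_i$.

For a pants decomposition $P$, let $M_P(X)$ be the convex cocompact hyperbolic handlebody with conformal boundary $X$ in which the curves of $P$ bound discs. The renormalized volume $V_R$ is normalized as in [CGS], so that it vanishes on Fuchsian manifolds of closed surfaces. The main theorem of [CGS] is the following.

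**Theorem A** (Cremaschi–Giovannini–Schlenker). *There is a pants decomposition $P$ containing $\gamma_1,\dots,\gamma_k$ such that*
$$V_R(M_P(X))\le-\frac{\pi^3}{\sqrt e}\sum_{i=1}^k\frac1{\ell_i}+\Big(9+\tfrac34\coth^2\tfrac14\Big)k+81\pi\coth^2(\tfrac14)\,(3g-3-k)(g-1)^2 .$$

We prove a stronger statement.

**Theorem B.** *For every geodesic pants decomposition $P=\{\gamma_1,\dots,\gamma_{3g-3}\}$ containing the short geodesics $\gamma_1,\dots,\gamma_k$,*
$$V_R(M_P(X))\le-\pi^3\sum_{i=1}^k\frac1{\ell_i}+20k+20\sum_{i>k}\ell_i. \tag{1}$$
*For a suitable such $P$,*
$$V_R(M_P(X))\le-\pi^3\sum_{i=1}^k\frac1{\ell_i}+20k+80\pi(3g-3-k)(g-1). \tag{2}$$

Since $\coth\frac14>4$, we have $9+\frac34\coth^2\frac14>21$. So (2) implies Theorem A term by term.

### Previous work

The only earlier proof of Theorem A that I know is the one in [CGS]. It first deforms $X$ by earthquakes to a surface with a reflection. It fills that surface by a manifold with two-dimensional convex core, using the Scannell–Wolf grafting theorem, and applies the Bridgeman–Canary bending estimate [BC1]. It then returns to $X$, using the variational formula for $V_R$, a computation of its derivative along earthquakes, and bounds on the Schwarzian derivative.

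Cremaschi and Giovannini [CG] later sharpened the earthquake estimate. They also recovered the asymptotics $V_R\sim-\pi^3/\ell$ of Schlenker and Witten [SW, Theorem A.15] for the pinching of a compressible curve. The coefficient $\pi^3$ in Theorem B matches these asymptotics.

Vargas Pallete [VP] bounded $V_R$ in terms of the sum of the square roots of the extremal lengths of $g-1$ curves that cut $X$ into pieces of genus one. His bound tends to $-\infty$ only when all these curves are pinched, so it does not give Theorem A. For classical Schottky groups, Brock and Vargas Pallete [BV] proved $V_R<(6g-8)\pi$.

### What is new

From [VP] we take the idea of cutting the convex core along discs, applying a linear isoperimetric inequality, and comparing lengths with area in the Thurston metric. Lemma 2 below is a variant of an inequality in [VP], which we prove directly by coning and Stokes' theorem.

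The new step is to make the length–area comparison *separately in each short collar*. Cutting along a circle of Thurston length $t$ in a collar of modulus $m$ adds at most $t$ to the volume bound. For a well-chosen circle, the same collar subtracts at least $mt^2/4$. Since $t\ge2\pi$, the net contribution is at most $2\pi-\pi^2m$, and no upper bound on $t$ is needed. The long curves are handled by Koebe's $1/4$ theorem. None of the steps of [CGS] listed above is used.

## 2. Standard facts

Write $M=M_P(X)=\mathbb H^3/\Gamma$ and $X=\Omega/\Gamma$, where $\Omega$ is the complement in $\widehat{\mathbb C}$ of the limit set $\Lambda$. Then $\overline M=M\cup X$ is a compact handlebody. Let $\widetilde C\subset\mathbb H^3$ be the convex hull of $\Lambda$, and let $C=\widetilde C/\Gamma$ be the convex core. The nearest point retraction $\Omega\to\widetilde C$ descends to a map $r\colon X\to C$.

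We identify a conformal metric with its length density. Let $h$ be the hyperbolic metric of $X$ or $\Omega$, and let $h_D$ be that of a round disc $D$. The *Thurston metric*
$$\tau(z)=\inf\{h_D(z): z\in D\subset\Omega,\ D\text{ a round disc}\}$$
is a continuous conformal metric on $\Omega$. It is natural under Möbius maps, so it descends to $X$.

We use four general facts. Areas of Lipschitz maps are counted with multiplicity.

**(F1) The retraction** (Thurston; see [EM] and [BBB, §§2.2, 2.5]). The map $r\colon(X,\tau)\to C$ is $1$-Lipschitz. If $C$ has interior, then $\partial C$ is intrinsically a hyperbolic surface of genus $g$, and $r\colon X\to\partial C$ has degree one. In that case
$$\operatorname{Area}(r)=\operatorname{Area}(\partial C)=4\pi(g-1),$$
because almost every point of the convex surface $\partial C$ has a single support plane, and hence a single preimage.

**(F2) Schlenker's inequality** ([S], [BC2]; see [BBB, Theorem 3.7 and Lemma 2.9]). Let $L$ be the length of the bending lamination. Then $V_R(M)\le\operatorname{Vol}(C)-L/4$ and $\operatorname{Area}_\tau(X)=L+4\pi(g-1)$. Thus
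$$V_R(M)\le \operatorname{Vol}(C)-\tfrac14\operatorname{Area}_\tau(X)+\pi(g-1).$$
This includes the case where $C$ is two-dimensional.

**(F3) The collar lemma** [Bu, Theorem 4.1.1]. Define $w_i$ by $\sinh w_i\,\sinh(\ell_i/2)=1$. The open $w_i$-neighbourhoods $A_i$ of the geodesics $\gamma_i\in P$ are pairwise disjoint. Each is isometric to $(-w_i,w_i)\times\mathbb R/\mathbb Z$ with the metric $d\rho^2+\ell_i^2\cosh^2\!\rho\,dx^2$.

**(F4) Bers' theorem**, with Parlier's constant [P, Theorem 1.1]. A compact hyperbolic surface $Y$, possibly with geodesic boundary, has a pants decomposition whose curves all have length at most $\max\{\ell(\partial Y),\operatorname{Area}(Y)\}$.

Schlenker's inequality, the collar lemma and Bers' theorem are also used in [CGS]. We need (F4) only to pass from (1) to (2).

## 3. Two lemmas

The first lemma records two classical estimates. We write $\ell_\tau$ for length in the Thurston metric.

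**Lemma 1.**

(a) *If a smooth simple closed curve $\alpha\subset X$ is essential in $X$ and null-homotopic in $\overline M$, then $\ell_\tau(\alpha)\ge2\pi$.*

(b) *At a point where $(X,h)$ has injectivity radius at least $\frac12$, we have $\tau\le4\coth(\frac14)\,h<16.5\,h$.*

*Proof.* (a) The curve $\alpha$ lifts to a Jordan curve $\tilde\alpha\subset\Omega$. Both sides of $\tilde\alpha$ meet $\Lambda$, since otherwise $\alpha$ would be null-homotopic in $X$. Normalize so that $0,\infty\in\Lambda$ lie on opposite sides.

A round disc $D\subset\Omega$ is now a convex subset of $\mathbb C\setminus\{0\}$, so it lies in a half-plane $U$ with $0\in\partial U$. For $z\in D$,
$$h_D(z)\ge h_U(z)=\frac1{\operatorname{dist}(z,\partial U)}\ge\frac1{|z|}.$$
Hence $\ell_\tau(\alpha)\ge\int_{\tilde\alpha}|dz|/|z|\ge2\pi$.

(b) Normalize so that $\infty\in\Lambda$, and let $z\in\Omega$ lie over the given point. Let $f\colon\mathbb D\to\Omega$ be a holomorphic universal covering with $f(0)=z$, so that $h(z)=2/|f'(0)|$. By hypothesis, $f$ is injective on the Euclidean disc about $0$ of radius $s=\tanh\frac14$. By Koebe's $1/4$ theorem, $\Omega$ contains the disc about $z$ of radius $R=s|f'(0)|/4$. Hence $\tau(z)\le2/R=4h(z)/s$. ∎

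**Lemma 2.** *Let $\alpha_1,\dots,\alpha_{3g-3}\subset X$ be disjoint smooth simple closed curves, with $\alpha_i$ isotopic to $\gamma_i$. Then*
$$\operatorname{Vol}(C)\le2\pi(g-1)+\sum_i\ell_\tau(\alpha_i).$$

*Proof.* We may assume that $C$ has interior. The $\alpha_i$ bound disjoint smooth discs $D_i\subset\overline M$, and cutting $\overline M$ along these discs gives $2g-2$ balls $B_j$. We extend $r$ to a Lipschitz map $F\colon\overline M\to C$, first over the discs and then over the balls.

The loop $r|_{\alpha_i}$ lifts to a closed loop in $\widetilde C$, of length at most $\ell_\tau(\alpha_i)$ by (F1). Take the geodesic cone over this loop from a point of $\widetilde C$. The cone lies in $\widetilde C$ by convexity, and its projection to $C$ defines $F|_{D_i}$. In polar coordinates $(\rho,\theta)\in[0,\infty)\times S^2$ about the cone point, the metric of $\mathbb H^3$ is $d\rho^2+\sinh^2\!\rho\,|d\theta|^2$. Integrating along the loop gives
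$$\operatorname{Area}(F|_{D_i})=\int(\cosh\rho-1)\,|d\theta|\le\int\sinh\rho\,|d\theta|\le\ell_\tau(\alpha_i).$$

Now $F$ is defined on each sphere $\partial B_j$. Lift it to $\widetilde C$ and extend it, again by coning, to a map $F_j\colon B_j\to\widetilde C$. The projection of $F_j$ defines $F$ on $B_j$. The map $F\colon(\overline M,X)\to(C,\partial C)$ has degree one, because its boundary map $r$ does.

In upper half-space coordinates $(x,y,u)$, the volume form of $\mathbb H^3$ is $d\omega$, where
$$\omega=-\frac{dx\wedge dy}{2u^2}$$
has norm $\frac12$ everywhere. The degree formula and Stokes' theorem both hold for Lipschitz maps, and they give
$$\operatorname{Vol}(C)=\int_{\overline M}F^*\mathrm{vol}=\sum_j\int_{\partial B_j}F_j^*\omega\le\frac12\sum_j\operatorname{Area}(F|_{\partial B_j}).$$
Together the spheres $\partial B_j$ cover $X$ once and each $D_i$ twice. By (F1), the right side is therefore at most $\frac12\big(4\pi(g-1)+2\sum_i\ell_\tau(\alpha_i)\big)$. ∎

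## 4. Proof of Theorem B

We choose a curve $\alpha_i$ isotopic to $\gamma_i$ in each collar $A_i$, and put $t_i=\ell_\tau(\alpha_i)$.

**Short curves ($i\le k$).** The substitution $dy=d\rho/(\ell_i\cosh\rho)$ identifies $A_i$ conformally with the flat cylinder $(0,m_i)\times\mathbb R/\mathbb Z$, where
$$m_i=\frac{2\arctan\sinh w_i}{\ell_i}=\frac{\pi-2\arctan\sinh(\ell_i/2)}{\ell_i}\ge\frac\pi{\ell_i}-1>2 .$$
Here we used $\arctan\sinh u\le u$ for $u\ge0$. By the Cauchy–Schwarz inequality,
$$\operatorname{Area}_\tau(A_i)=\int_0^{m_i}\!\!\int_0^1\tau^2\,dx\,dy\ge\int_0^{m_i}\Big(\int_0^1\tau\,dx\Big)^2dy .$$
So we can choose a circle $\alpha_i=\{y=\text{const}\}$ with $\operatorname{Area}_\tau(A_i)\ge m_it_i^2$.

By Lemma 1(a), $t_i\ge2\pi$. Since $m_i>2$, the function $t\mapsto t-m_it^2/4$ is decreasing for $t\ge1$. Therefore
$$t_i-\tfrac14\operatorname{Area}_\tau(A_i)\le t_i-\tfrac14m_it_i^2\le2\pi-\pi^2m_i\le2\pi+\pi^2-\frac{\pi^3}{\ell_i}. \tag{3}$$

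**Long curves ($i>k$).** Take $\alpha_i=\gamma_i$. We claim that the injectivity radius is at least $\frac12$ at every $p\in\gamma_i$.

If not, some nontrivial deck transformation of $\mathbb H^2\to X$ moves a lift $\tilde p$ by a distance $\delta<1$. Its translation length $\lambda$ is then less than $1$, so its axis covers a short geodesic $\gamma_j$, and $\lambda\ge\ell_j$. Since $p\notin A_j$, the distance $d$ from $\tilde p$ to the axis is at least $w_j$. The displacement formula gives
$$\sinh(\delta/2)=\sinh(\lambda/2)\cosh d\ge\sinh(\ell_j/2)\sinh w_j=1,$$
which contradicts $\delta<1$.

Lemma 1(b) now gives
$$t_i\le16.5\,\ell_i. \tag{4}$$

**Summation.** Combine (F2) with Lemma 2, and use the disjointness of the collars. Then write $3\pi(g-1)$ as one $\pi$ for each curve of $P$, and apply (3) and (4):
$$\begin{aligned}
V_R(M)&\le3\pi(g-1)+\sum_{i\le k}\Big(t_i-\tfrac14\operatorname{Area}_\tau(A_i)\Big)+\sum_{i>k}t_i\\
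&\le\sum_{i\le k}\Big(3\pi+\pi^2-\frac{\pi^3}{\ell_i}\Big)+\sum_{i>k}\big(\pi+16.5\,\ell_i\big).
\end{aligned}$$
We have $3\pi+\pi^2<20$. For $i>k$ we have $\ell_i>1$, so $\pi+16.5\,\ell_i<20\,\ell_i$. This proves (1).

Finally, cut $X$ along $\gamma_1,\dots,\gamma_k$. Each component has area at most $4\pi(g-1)$ and boundary length at most $2k\le6(g-1)$. Applying (F4) to each component extends the short geodesics to a pants decomposition with $\ell_i\le4\pi(g-1)$ for all $i$. For this decomposition, (1) gives (2). This proves Theorem B, and hence Theorem A. ∎

## 5. Fillings of negative volume

**Corollary.** *The surface $X$ bounds a Schottky manifold of negative renormalized volume in each of the following cases:*

(a) *$X$ has a closed geodesic of length at most $1/(25(g-1)^2)$;*

(b) *$X$ has a pants decomposition whose curves all have length at most $1$.*

*Proof.* In case (a), inequality (2) gives $V_R\le(240\pi-25\pi^3)(g-1)^2<0$. In case (b), it gives $V_R\le(20-\pi^3)(3g-3)<0$. ∎

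The corresponding thresholds in [CGS] are of order $g^{-3}$ in case (a), and $0.87458$ in case (b).

## References

[BBB] M. Bridgeman, J. Brock, K. Bromberg, *Schwarzian derivatives, projective structures, and the Weil–Petersson gradient flow for renormalized volume*, Duke Math. J. 168 (2019), 867–896.

[BC1] M. Bridgeman, R. Canary, *Bounding the bending of a hyperbolic 3-manifold*, Pacific J. Math. 218 (2005), 299–314.

[BC2] M. Bridgeman, R. Canary, *Renormalized volume and the volume of the convex core*, Ann. Inst. Fourier 67 (2017), 2083–2098.

[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[BV] J. Brock, F. Vargas Pallete, *W-volume for planar domains with circular boundary*, arXiv:2312.00230.

[CG] T. Cremaschi, V. Giovannini, *Behaviour of the Schwarzian derivative on long complex projective tubes*, arXiv:2502.10071.

[CGS] T. Cremaschi, V. Giovannini, J.-M. Schlenker, *Filling Riemann surfaces by hyperbolic Schottky manifolds of negative volume*, J. Geom. Phys. 217 (2025), 105628; arXiv:2405.07598.

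[EM] D. B. A. Epstein, A. Marden, *Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces*, in London Math. Soc. Lecture Note Ser. 111, Cambridge University Press.

[P] H. Parlier, *A shorter note on shorter pants*, Bull. Lond. Math. Soc. 56 (2024); arXiv:2304.06973.

[S] J.-M. Schlenker, *The renormalized volume and the volume of the convex core of quasifuchsian manifolds*, Math. Res. Lett. 20 (2013), 773–786; corrected version arXiv:1109.6663v4.

[SW] J.-M. Schlenker, E. Witten, *No ensemble averaging below the black hole threshold*, J. High Energy Phys. (2022), Paper No. 143.

[VP] F. Vargas Pallete, *Upper bounds on renormalized volume for Schottky groups*, arXiv:1905.03303.
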